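# Sequential Frames

Claude

*Autonomous unpublished manuscript*

## An Optimal Frame Rule for Probabilistic Pointer Programs

**Abstract.** We strengthen the frame rule of quantitative separation logic (QSL), due to Batz, Kaminski, Katoen, Matheja, and Noll, to a *sequential frame rule*. The new rule relates the weakest preexpectations of a program on several heaps, which may disagree on their contents. It can derive the bound 1 where the original rule derives only 0.

We then prove that sequential framing is complete with respect to *actual programs*, whereas earlier completeness theorems for frame rules range over all local actions. Completeness holds for all finite satisfiable specifications with rational data, including unbounded expectations. For probabilities, it holds for arbitrary partial-correctness specifications, and for arbitrary total-correctness specifications that have an error-free implementation. Completeness for *all* total-correctness specifications is impossible for rules that are sound independently of the expression language.

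## 1 Introduction

The client of a procedure usually knows only its specification. To use that specification at a call site, the client must adapt it to the heap at hand. In separation logic, this is the task of the frame rule. Batz et al. [3] lifted the rule to probabilistic pointer programs: if $c$ modifies no variable on which $Y$ depends, then

$$\mathsf{wp}[\![c]\!](X)\star Y\;\preceq\;\mathsf{wp}[\![c]\!](X\star Y).\tag{1}$$

They also showed that the reverse inequality fails.

Does (1) extract everything that a specification implies? For classical separation logic there are positive answers [5, 12, 14]. However, these quantify over all *local actions*, that is, all semantic objects that validate the frame rule. Programs are more constrained, as the first two of the following examples show.

**Example 1: Alternative resources.** Suppose that $c$ terminates safely on each of the heaps $\{1\mapsto0\}$ and $\{2\mapsto0\}$. Then it also does so on $\{1\mapsto1,\,2\mapsto1\}$. Indeed, whichever of the two cells it accessed first would be missing from one of the given heaps. The frame rule cannot prove this, since neither given heap is part of the third. With $m$ cells and success probability $p$ on each, the best possible conclusion is $(mp-1)/(m-1)$.

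**Example 2: Exchanging a frame.** Suppose that $c$ terminates safely on $h$ with probability $1-\delta$. An additional block of memory can influence the allocator through its *addresses*. Its *contents*, however, change the probability of an outcome by at most $\delta$. Hence both lower and upper bounds transfer between frames of the same shape.

**Example 3: Interrogating the allocator.** The program `z := new(0); free(z)` can end with $z=7$ only if address 7 was free. A program can thus misbehave on exactly those heaps that lack certain addresses. This observation goes back to Yang (see [12]). We use it to build counterexamples to every claim that our rules do not derive.

**Our approach.** A program discovers its heap one cell at a time. We record the discovered cells as a *footprint* and reason with an invariant over footprints.

- *The rule strictly extends (1).* It holds for all programs and all expectations. Inequality (1) is the case of one premise and the invariant $0$ (Theorem 3.2).
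- *The rule is optimal.* Let a finite satisfiable specification with rational data be given. Any finitely many underivable lower bounds are violated by a single program that meets the specification (Theorem 4.2).
- *Optimality extends to infinite specifications.* A version of the rule for error probabilities is complete for partial correctness with no assumption on the specification. It is complete for total correctness whenever an error-free implementation exists (Theorem 5.2).
- *The remaining case is out of reach.* For general total-correctness specifications, entailment depends on which functions the expression language contains (Proposition 5.3).

**Outline.** Section 2 fixes programs and specifications. Section 3 presents the rule, and Section 4 its completeness. Section 5 treats infinite specifications and partial correctness. We return to the examples in Section 6, discuss related work in Section 7, and conclude in Section 8. Longer proofs are given in the appendix.

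## 2 Probabilistic Pointer Programs

### 2.1 Syntax

We use the language hpGCL of [3]:

$$\begin{aligned}c\;::=\;&\texttt{skip}\mid x:=e\mid c;c\mid\texttt{if}\,(b)\,\{c\}\,\texttt{else}\,\{c\}\mid\texttt{while}\,(b)\,\{c\}\mid\{c\}\,[p]\,\{c\}\\ \mid\;&x:=\texttt{new}(e_1,\dots,e_k)\mid\langle e\rangle:=e'\mid x:=\langle e\rangle\mid\texttt{free}(e).\end{aligned}$$

Probabilities $p$ are rational. Expressions are total and do not depend on the heap. We require only that they include integer constants, variables, addition, subtraction, comparisons, and Boolean connectives.

Throughout, we fix a finite set $V$ of visible variables and a set $M\subseteq V$ of modifiable ones. A *program* may assign to variables in $M$ and to local variables outside $V$. Local variables start at $0$ and are invisible to specifications.

### 2.2 Program states

A state $(s,h)$ consists of a stack $s\colon V\to\mathbb Z$ and a heap $h$, which is a finite partial map from positive integers to $\mathbb Z$. We write $h_\emptyset$ for the empty heap, $h_1\star h_2$ for disjoint union, and $h-g$ for the remainder of $h$ after removing a subheap $g\subseteq h$.

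An *expectation* maps states to $[0,\infty]$, and $\preceq$ is the pointwise order. Separating conjunction is defined by

$$(X\star Y)(s,h)=\max\{X(s,h_1)\cdot Y(s,h_2)\mid h=h_1\star h_2\}.$$

For a heap $g$, the expectation $[g]$ is $1$ if the current heap equals $g$ and $0$ otherwise.

### 2.3 Semantics

Lookup, mutation, and deallocation *access* an address, and they fault if it is unallocated. Allocation uses a block of consecutive free addresses. A *scheduler* $\rho$ selects that block as a function of the configurations visited so far.

Coin flips are read from a *tape* $r=(r_1,r_2,\dots)$ of independent uniform samples from $[0,1)$. The $i$-th probabilistic choice of a run goes left iff $r_i<p$. A state, a scheduler, and a tape together determine a run.

The *value* of a run for $X$ is $X(\sigma)$ if the run terminates in state $\sigma$, and $0$ if it faults or diverges. The soundness theorem of [3, Section 4.5] states that

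$$\mathsf{wp}[\![c]\!](X)(s,h)=\inf_\rho\ \mathbb E_r[\text{value of the run of $c$ from $(s,h)$ under $\rho$ on $r$}].\tag{2}$$

This is all we need to know about $\mathsf{wp}$. For $X\preceq1$, we define the liberal transformer $\mathsf{wlp}$ by the same formula, with divergent runs given the value $1$ (cf. [3, Section 5]).

### 2.4 Specifications

An *assertion* $\varphi=\langle p,X,s,h\rangle$, with $0\le p<\infty$, is satisfied by $c$ if $p\le\mathsf{wp}[\![c]\!](X)(s,h)$. A *specification* $\Gamma$ is a set of assertions. In particular, any QSL judgment $P\preceq\mathsf{wp}[\![c]\!](X)$ amounts to a specification.

We call $\Gamma$ *satisfiable* if some program satisfies it. We write $\Gamma\models\varphi$ if every program that satisfies $\Gamma$ also satisfies $\varphi$.

## 3 The Sequential Frame Rule

### 3.1 Footprints and updates

Fix a *target* state $(s,h_0)$ and let $D=\mathrm{dom}(h_0)$. A *footprint* is any heap $g$ with $\mathrm{dom}(g)\subseteq D$. It records the initial contents of the cells accessed so far, and it need not agree with $h_0$.

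An *update at $g$* is a pair $\omega=(s',u)$, where $s'$ agrees with $s$ outside $M$ and the heap $u$ has no address in $D\setminus\mathrm{dom}(g)$. It describes a computation that replaces $g$ by $u$ and ends with stack $s'$. For $\mathrm{dom}(h)\subseteq D$, put

$$X[g\triangleright\omega](h)=\begin{cases}X\bigl(s',\,u\star(h-g)\bigr)&\text{if }g\subseteq h,\\0&\text{otherwise.}\end{cases}$$

This generalizes the QSL rule for mutating a single cell.

**Definition 3.1 (Footprint Invariant).** Let $X_0,\dots,X_m$ be expectations, and let $h_1,\dots,h_m$ be heaps with domains contained in $D$. A map $I$ from footprints to $[0,\infty)$ is a *footprint invariant* for these data if, for every footprint $g$,

$$\sum_{v\in\mathbb Z}I\bigl(g\star\{a\mapsto v\}\bigr)\le I(g)\qquad\text{for all }a\in D\setminus\mathrm{dom}(g),\tag{I1}$$

$$\sum_{j=1}^mX_j[g\triangleright\omega](h_j)\le X_0[g\triangleright\omega](h_0)+I(g)\qquad\text{for all updates $\omega$ at $g$.}\tag{I2}$$

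△

Intuitively, $I(g)$ is a credit. By (I2), it covers the advantage of the premises over the target if the program stops at $g$. By (I1), it can be divided among the possible contents of the next cell accessed. The credit may be reused for different addresses $a$, because a program must commit to *one* next address.

### 3.2 The rule

**Theorem 3.2 (Sequential Frame Rule).** *For every footprint invariant $I$ and every program $c$,*

$$\sum_{j=1}^m\mathsf{wp}[\![c]\!](X_j)(s,h_j)\;\le\;\mathsf{wp}[\![c]\!](X_0)(s,h_0)+I(h_\emptyset).$$

*Proof.* See Appendix A.2. ∎

**Corollary 3.3.** *The frame rule (1) is the case $m=1$, $I=0$.*

*Proof.* Let $V$ contain the variables of $c$, let $M$ be those it modifies, and fix the values of all other variables. Split $h_0=h_1\star h_2$ and take a finite $\kappa\le Y(s,h_2)$. Put $X_1=\kappa X$ and $X_0=X\star Y$.

Every update satisfies $Y(s',h_2)=Y(s,h_2)$, so $I=0$ satisfies (I2). Hence

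$$\kappa\cdot\mathsf{wp}[\![c]\!](X)(s,h_1)\le\mathsf{wp}[\![c]\!](X\star Y)(s,h_0).$$

Now take the supremum over $\kappa$ and over all splits. ∎

All additional strength comes from premises whose heaps disagree with the target.

**Proposition 3.4 (Subheaps).** *If $h_j\subseteq h_0$ for all $j$, then Theorem 3.2 follows from (1), monotonicity, superadditivity, and the law $\mathsf{wp}[\![c]\!](X+b)\preceq\mathsf{wp}[\![c]\!](X)+b$ for constants $b\ge0$.*

*Proof.* See Appendix A.3. ∎

## 4 Completeness

In this section, postexpectations take finite values but need not be bounded. Let $\Gamma$ be a finite set of premises $\langle p_j,X_j,s_j,h_j\rangle$, and let $\varphi=\langle q,X_0,s,h_0\rangle$. Premise $j$ is *relevant* if $s_j=s$ and $\mathrm{dom}(h_j)\subseteq\mathrm{dom}(h_0)$.

**Definition 4.1 (Derivability).** A *certificate* for $\varphi$ consists of weights $\lambda_j\ge0$ for the relevant premises and a footprint invariant $I$ for the data $(\lambda_jX_j,h_j)$ and $(X_0,h_0)$, such that

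$$q+I(h_\emptyset)\le\sum_j\lambda_jp_j.$$

For a set $\Omega$ of updates, an *$\Omega$-certificate* is defined likewise, but (I2) is required only for $\omega\in\Omega$. We write $\Gamma\vdash\varphi$ if $\varphi$ has an $\Omega$-certificate for every finite $\Omega$. △

A certificate is a single application of Theorem 3.2. Letting it depend on $\Omega$ accommodates expectations with infinite range. Section 6.2 gives an example.

**Theorem 4.2 (Completeness for Finite Specifications).** *Let $\Gamma$ be finite.*

1. *If $\Gamma\vdash\varphi$, then $\Gamma\models\varphi$.*
2. *Let $\Gamma$ be satisfiable, with rational bounds and rational-valued postexpectations. If none of $\varphi^1,\dots,\varphi^k$ is derivable, then a single program satisfies $\Gamma$ and violates every $\varphi^i$. In particular,*
$$\Gamma\models\varphi\quad\text{iff}\quad\Gamma\vdash\varphi.$$
3. *If the postexpectations of $\Gamma$ and $\varphi$ take only finitely many values, then $\Gamma\vdash\varphi$ iff $\varphi$ has a certificate.*

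*Without rationality, (2) holds after lowering the bounds of $\Gamma$ by an arbitrarily small $\varepsilon>0$ in the conclusion about the program.*

*Proof.* See Appendix A.5. ∎

**Converse rules.** Violating an assertion means satisfying a strict upper bound. Part (2) therefore also describes how lower and upper bounds interact. Finitely many strict upper bounds are jointly consistent with $\Gamma$ unless one of them is refuted by the sequential frame rule.

Irrelevant premises play no role in such a refutation. Thus finitely many lower bounds, each at a heap with an address outside $\mathrm{dom}(h_0)$, never yield a positive lower bound at $h_0$, provided they are satisfiable and rational. The failure of the converse frame rule in [3] is an instance of this general obstruction.

## 5 A Landscape of Completeness Results

### 5.1 Arbitrary specifications

We now admit specifications of any cardinality and with real bounds. Let $\mathsf T$ be $\mathsf{wp}$ or $\mathsf{wlp}$, and interpret assertions and $\models$ using $\mathsf T$. In this subsection, all postexpectations and bounds lie in $[0,1]$. Premises with bound $0$ are discarded.

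A program $c_0$ is *error-free* for $\Gamma$ if $\mathsf T[\![c_0]\!](X_j)(s_j,h_j)=1$ for every premise $j$. For $\mathsf{wlp}$, the program `while (true) {skip}` is always error-free. For $\mathsf{wp}$, the condition says that a task specified up to some failure probability can also be performed reliably.

In this setting it suffices to follow the footprints that agree with the target. Fix $\varphi=\langle q,X_0,s,h_0\rangle$ and $D=\mathrm{dom}(h_0)$.

A *trace* $t=(a_1,\dots,a_k;\,e)$ lists distinct addresses of $D$, followed by an ending $e$. Let $g$ be the restriction of $h_0$ to the listed addresses. The ending is either an update at $g$ or the symbol $\mathsf{fail}$. The *loss* $\ell_j(t)$ of a premise $j$, or of the target $j=0$, is defined as follows.

- **(L1)** Suppose $h_j$ lacks some $a_i$ or differs there from $h_0$, and take the first such $i$. The loss is $1$ if $a_i\notin\mathrm{dom}(h_j)$, and $0$ otherwise.
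- **(L2)** Otherwise, if $e=(s',u)$, the loss is $1-X_j(s',u\star(h_j-g))$.
- **(L3)** Otherwise $e=\mathsf{fail}$. The loss is $0$ if $\mathsf T=\mathsf{wp}$ and $\mathrm{dom}(h_j)\not\subseteq D$. It is $1$ in all other cases.

Let $n\ge1$ exceed all addresses in $D$. An *$n$-trace* is a trace that ends in $\mathsf{fail}$, or in an update $(s',u)$ for which the addresses and values of $u$ and the values of $s'$ on $M$ lie in $[-n,n]$. There are finitely many $n$-traces.

Premise $j$ is *$n$-relevant* if $s_j=s$ and $\mathrm{dom}(h_j)\cap[1,n]\subseteq D$. We evaluate losses only for $n$-relevant premises on $n$-traces, so the union in (L2) is disjoint.

**Definition 5.1 (Derivability by Traces).** We write $\Gamma\vdash_{\mathsf T}\varphi$ if, for every such $n$ and every $\varepsilon>0$, there are finitely many $n$-relevant premises, weights $\lambda_j\ge0$, and $b\ge0$ with

$$\ell_0(t)\le b+\sum_j\lambda_j\ell_j(t)\ \text{ for all $n$-traces }t,\qquad b+\sum_j\lambda_j(1-p_j)\le1-q+\varepsilon.\tag{3}$$

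△

In words, every way of failing on the target is charged to the error budgets of the premises.

**Theorem 5.2 (Completeness for Arbitrary Specifications).** *If $\Gamma\vdash_{\mathsf T}\varphi$, then $\Gamma\models\varphi$. The converse holds whenever some program is error-free for $\Gamma$. In particular, for $\mathsf{wlp}$ it holds for every $\Gamma$.*

*Proof.* See Appendix A.6. ∎

For classical specifications, all bounds are $1$ and all postexpectations are predicates. Any program satisfying such a $\Gamma$ is error-free. The rule then says that every $n$-trace violating the conclusion must violate an $n$-relevant premise.

### 5.2 Limits of completeness

One would like a rule that is complete for every $\mathsf{wp}$ specification. Our rules, like (1), are sound whatever functions occur in expressions. No rule with this property can achieve that goal. Call an expression language *computable* if all its expressions denote computable functions.

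**Proposition 5.3 (Dependence on Expressions).** *For $\mathsf{wp}$ and a computable expression language, the following hold.*

1. *There are a satisfiable infinite $\Gamma$ and an assertion $\varphi$ with $\Gamma\models\varphi$, such that the entailment fails after adding one function symbol.*
2. *There is an unsatisfiable assertion that becomes satisfiable after adding one function symbol.*

*In both parts, all postexpectations are predicates and all bounds are rational.*

*Proof.* See Appendix A.7. ∎

Hence neither finiteness nor satisfiability can be dropped from Theorem 4.2(2). Nor can Theorem 5.2 be extended to all satisfiable specifications by any rule that is sound for every expression language.

## 6 Case Studies

### 6.1 Alternative resources

Let $m\ge2$, $h_j=\{j\mapsto0\}$ for $1\le j\le m$, and $h_0=\{1\mapsto1,\dots,m\mapsto1\}$. Assume $p\le\mathsf{wp}[\![c]\!](1)(s,h_j)$ for all $j\ge1$. Take $X_j=1$ and $X_0=m-1$, and propose the invariant

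$$I(g)=[\,g\subseteq h_j\text{ for some }j\ge1\,].$$

Condition (I1) holds because $h_\emptyset$ has exactly one extension with credit at each address, and nonempty footprints have none. Condition (I2) reads $m\le(m-1)+1$ at $h_\emptyset$ and $1\le0+1$ at $h_j$. Its left side vanishes elsewhere. Theorem 3.2 yields

$$\mathsf{wp}[\![c]\!](1)(s,h_0)\ge\frac{mp-1}{m-1}.$$

For rational $p\in[1/m,1]$ the bound is attained. Execute `skip` with that probability. Otherwise, read a uniformly chosen cell among $1,\dots,m$ and fault unless it contains $0$.

To compare this with (1), consider the transformer

$$\mathsf{por}(X)(s,h)=[\,h_j\subseteq h\text{ for some }j\ge1\,]\cdot X(s,h).$$

It is monotone, linear, continuous, and satisfies $\mathsf{por}(1)\preceq1$. It obeys (1), because its guard is preserved by heap extension. It meets the premises with $p=1$, yet $\mathsf{por}(1)(s,h_0)=0$.

These laws therefore prove only the bound $0$, whereas the true bound is $1$. Since $\mathsf{por}$ is a local action, the classical completeness theorems also do not carry over to programs.

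### 6.2 Exchanging a frame

Let $f,f'$ be heaps with the same domain, disjoint from $h$, and let $X\preceq K$ for a finite constant $K$. Use the premises $(X\star[f],\,h\star f)$ and $(K,h)$, the target $(X\star[f'],\,h\star f')$, and the invariant

$$I(g)=K\cdot[\,g\subseteq h\star f\,].$$

Condition (I1) is immediate. For $g\subseteq h$, condition (I2) holds with equality. For other $g\subseteq h\star f$, only the first premise contributes, and it contributes at most $K$. Elsewhere the left side is $0$. By symmetry in $f$ and $f'$,

$$\bigl|\mathsf{wp}[\![c]\!](X\star[f])(s,h\star f)-\mathsf{wp}[\![c]\!](X\star[f'])(s,h\star f')\bigr|\le K\bigl(1-\mathsf{wp}[\![c]\!](1)(s,h)\bigr).$$

The program $\{y:=\langle1\rangle\}\,[\delta]\,\{\texttt{skip}\}$ attains equality for $X=[y=1]$, $K=1$, $s(y)=0$, $h=h_\emptyset$, $f=\{1\mapsto1\}$, and $f'=\{1\mapsto0\}$.

Now let $X$ be finite-valued but unbounded, such as a list length, and assume $\mathsf{wp}[\![c]\!](1)(s,h)=1$. For each finite $\Omega$, choose $K$ above the finitely many values of $X$ occurring in (I2). The same invariant is then an $\Omega$-certificate that transfers any lower bound from $f$ to $f'$. By Theorem 4.2(1) and symmetry, the two preexpectations are equal.

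## 7 Related Work

**Completeness of frame rules.** Yang and O'Hearn [14] gave the semantic analysis of the frame rule. Calcagno et al. [5] and Raza and Gardner [12] prove completeness for entailment over all local functions. Our theorems concern entailment over programs, which Section 6.1 shows to be strictly stronger. Costanzo and Shao [6] strengthen locality so that frames preserve behavior exactly. We keep the allocator of [3].

**Probabilistic frame rules.** The rule we strengthen is from [3]. Batz et al. [4] use a frame rule for upper bounds on expected runtimes, which they attribute to Haslbeck. Frame rules are also established for outcome logic [16] and for probabilistic independence [7], and are studied categorically in [8]. We are not aware of an earlier completeness theorem for a quantitative frame rule. The accounting in (3) resembles union-bound logic [2] and error credits [1].

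**Sequentiality and duality.** The transformer $\mathsf{por}$ is a heap version of Plotkin's parallel-or [10]. Sieber [13] captures sequentiality by relating several executions at once. Treating a randomized algorithm as a distribution over decision trees, and then dualizing, is Yao's method [15]. McIver and Morgan [9] use separating hyperplanes to characterize expectation transformers. Our counterexample programs elaborate Yang's allocation test, reported in [12].

## 8 Conclusion

We extended the frame rule of QSL to a rule that accounts for the sequential discovery of the heap. Sequential framing is complete for finite satisfiable rational specifications. For probabilities, it is complete for all partial-correctness specifications and for total-correctness specifications with an error-free implementation. Full completeness for total correctness is impossible for rules independent of the expression language.

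Like the classical completeness theorems, ours are relative to reasoning about assertions and do not provide a decision procedure. Finding footprint invariants symbolically, and treating concurrent programs, are left open.

## References

1. A. Aguirre, P. G. Haselwarter, M. de Medeiros, K. H. Li, S. O. Gregersen, J. Tassarotti, L. Birkedal. Error credits: resourceful reasoning about error bounds for higher-order probabilistic programs. ICFP 2024.
2. G. Barthe, M. Gaboardi, B. Grégoire, J. Hsu, P.-Y. Strub. A program logic for union bounds. ICALP 2016.
3. K. Batz, B. L. Kaminski, J.-P. Katoen, C. Matheja, T. Noll. Quantitative separation logic. POPL 2019. arXiv:1802.10467.
4. K. Batz, B. L. Kaminski, J.-P. Katoen, C. Matheja, L. Verscht. A calculus for amortized expected runtimes. POPL 2023.
5. C. Calcagno, P. W. O'Hearn, H. Yang. Local action and abstract separation logic. LICS 2007.
6. D. Costanzo, Z. Shao. A case for behavior-preserving actions in separation logic. APLAS 2012.
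7. J. I. Jereb, A. Simpson. Safety, relative tightness and the probabilistic frame rule. MFPS 2025.
8. J. M. Li, R. Doenges, P. H. Azevedo de Amorim. Fibered separation logic. arXiv:2611.08685, 2026.
9. A. McIver, C. Morgan. *Abstraction, Refinement and Proof for Probabilistic Systems.* Springer, 2005.
10. G. D. Plotkin. LCF considered as a programming language. *Theoret. Comput. Sci.* 5, 1977.
11. E. L. Post. Recursively enumerable sets of positive integers and their decision problems. *Bull. AMS* 50, 1944.
12. M. Raza, P. Gardner. Footprints in local reasoning. *LMCS* 5(2:4), 2009.
13. K. Sieber. Reasoning about sequential functions via logical relations. In *Applications of Categories in Computer Science*, 1992.
14. H. Yang, P. W. O'Hearn. A semantic basis for local reasoning. FoSSaCS 2002.
15. A. C. Yao. Probabilistic computations: toward a unified measure of complexity. FOCS 1977.
16. N. Zilberstein, A. Saliling, A. Silva. Outcome separation logic. OOPSLA 2024.

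## Appendix

### A.1 Abstract runs

Fix a program $c$, a target $(s,h_0)$ with $D=\mathrm{dom}(h_0)$, and a scheduler $\rho$ for the target.

An *abstract configuration* $(c',s',g,u)$ consists of a remaining program, a valuation of all variables, a footprint $g$, and a heap $u$ with no address in $D\setminus\mathrm{dom}(g)$. For an initial heap $h\supseteq g$, it represents the configuration $(c',s',u\star(h-g))$.

The *abstract run* on tape $r$ starts with $g=u=h_\emptyset$ and proceeds as follows.

- Statements that do not involve the heap behave as usual.
- An access to $a\in\mathrm{dom}(u)$ acts on $u$.
- An access to $a\in D\setminus\mathrm{dom}(g)$ *queries* $a$. Given an answer $v$, the cell $a\mapsto v$ is added to both $g$ and $u$, and the access then acts on $u$.
- Any other access faults.
- An allocation adds to $u$ a block avoiding $\mathrm{dom}(u)\cup(D\setminus\mathrm{dom}(g))$. If $g\subseteq h_0$, these are exactly the free blocks of the configuration represented for $h_0$. In that case we take the block that $\rho$ selects on the represented history. Otherwise we take the lowest such block.

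**Lemma A.1 (Simulation).** *For every heap $h$ there is a scheduler $\rho_h$, with $\rho_{h_0}=\rho$, such that the following holds on every tape. Answer queries according to $h$. Then the run from $(s,h)$ under $\rho_h$ passes through the represented configurations, and terminates, faults, or diverges with the abstract run, unless one of two events occurs first:*

- *an address outside $\mathrm{dom}(h)$ is queried, in which case the concrete run faults; or*
- *the abstract run allocates or accesses an address in $\mathrm{dom}(h)\setminus D$.*

*Proof.* We use induction on the number of steps. Before either event, the concrete heap is $u\star(h-g)$.

Accesses to $\mathrm{dom}(u)$ agree in both runs. An address in $D\setminus\mathrm{dom}(g)$ is allocated concretely iff it belongs to $\mathrm{dom}(h)$, and it then still has its initial content. Any other address is allocated concretely only if it lies in $\mathrm{dom}(h)\setminus D$. Likewise, a block chosen by the abstract run is concretely free unless it meets $\mathrm{dom}(h)\setminus D$.

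The concrete history determines the abstract history, because $\mathrm{dom}(g)$ is the set of addresses in $D$ accessed so far. Copying the abstract allocations therefore defines a scheduler that does not depend on the tape. Once the second event occurs, let this scheduler choose the lowest free block. ∎

### A.2 Proof of Theorem 3.2 (Sequential Frame Rule)

We define *trees at $g$*, together with their values $t(X,h)$ for $\mathrm{dom}(h)\subseteq D$, by induction.

- The tree $\mathsf{abort}$ has value $0$.
- An update $\omega$ at $g$ is a tree, with value $X[g\triangleright\omega](h)$.
- A query of $a\in D\setminus\mathrm{dom}(g)$, with a subtree $t_v$ at $g\star\{a\mapsto v\}$ for each $v\in\mathbb Z$, is a tree with value $\sum_vt_v(X,h)$.

Trees have depth at most $|D|$. A tree at $g$ has value $0$ unless $g\subseteq h$.

Given $h_0,\dots,h_m$, we *prune* a tree by putting $\mathsf{abort}$ at every footprint contained in none of these heaps. This preserves its values on them. A pruned tree has finitely many nodes other than $\mathsf{abort}$. For finite $\Omega$, there are finitely many pruned trees with updates in $\Omega$.

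For a fixed tape $r$, the abstract run depends only on the answers to its queries. It thus defines a tree $t_r$ at $h_\emptyset$. After the last query, termination gives an update, and a fault or divergence gives $\mathsf{abort}$.

If $\mathrm{dom}(h)\subseteq D$, the second event of Lemma A.1 cannot occur. Hence $t_r(X,h)$ is the value of the run under $\rho_h$, and (2) gives

$$\mathbb E_r[t_r(X,h)]\ge\mathsf{wp}[\![c]\!](X)(s,h),\qquad\mathbb E_r[t_r(X,h_0)]=\text{expected value under }\rho.\tag{4}$$

**Lemma A.2 (Trees and Invariants).** *Let $\Omega$ be a set of updates.*

1. *If $I$ satisfies (I1), and (I2) on $\Omega$, then every tree $t$ at $g$ with updates in $\Omega$ satisfies*
$$\sum_{j\ge1}t(X_j,h_j)\le t(X_0,h_0)+I(g).$$
2. *Let $\Omega$ be finite and all $X_j$ finite-valued. Define*
$$I^*(g)=\max_t\Bigl(\sum_{j\ge1}t(X_j,h_j)-t(X_0,h_0)\Bigr),$$
*where $t$ ranges over the trees at $g$ with updates in $\Omega$. Then $I^*$ is nonnegative and satisfies (I1), and (I2) on $\Omega$.*

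*Proof.* For (1), use induction on $t$. The case $\mathsf{abort}$ is trivial, and the case of an update is (I2). For a query, sum the induction hypotheses over $v$ and apply (I1).

For (2), the maximum exists by pruning. The tree $\mathsf{abort}$ shows $I^*\ge0$, and updates give (I2). The tree that queries $a$ and continues optimally achieves $\sum_vI^*(g\star\{a\mapsto v\})$, which gives (I1). ∎

To prove Theorem 3.2, apply Lemma A.2(1) to $t_r$, take expectations, and use (4). Finally, take the infimum over $\rho$. ∎

### A.3 Proof of Proposition 3.4 (Subheaps)

Let $Y_j$ be $[h_0-h_j]$ multiplied by the indicator that the stack agrees with $s$ outside $M$. We claim that

$$\sum_{j\ge1}X_j\star Y_j\preceq X_0+I(h_\emptyset).$$

It suffices to consider a state $(s',H)$ in which $s'$ agrees with $s$ outside $M$. Let $g$ consist of the cells of $h_0$ that are absent from $H$ or have a different value there. Put $u=H-(h_0-g)$.

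Then $\omega=(s',u)$ is an update at $g$. Moreover, $h_0-h_j\subseteq H$ iff $g\subseteq h_j$. Hence $(X_j\star Y_j)(s',H)=X_j[g\triangleright\omega](h_j)$, and $X_0(s',H)=X_0[g\triangleright\omega](h_0)$. The claim follows from (I2), since (I1) implies $I(g)\le I(h_\emptyset)$.

By (1), $\mathsf{wp}[\![c]\!](X_j)(s,h_j)\le\mathsf{wp}[\![c]\!](X_j\star Y_j)(s,h_0)$. Sum over $j$, and apply superadditivity, the claim, and the law for constants. ∎

### A.4 Guards

Fix $s$, $D$, and $n\ge1$ exceeding all addresses in $D$. Let $b_1,\dots,b_k$ enumerate $[1,n]\setminus D$, so that $k\ge1$. For programs $R$ and $c'$, define $\mathsf{guard}(R,c')$, using fresh local variables, as

```
if (the visible stack equals s) {
    z1 := new(0); ...; zk := new(0);
    if (z1 = b1 and ... and zk = bk) { R }
    else { free(z1); ...; free(zk); c' }
} else { c' }
```

The scheduler can always avoid $R$. In that case $c'$ runs on the initial visible state. The scheduler can enter $R$ iff the stack is $s$ and $\mathrm{dom}(h)\cap[1,n]\subseteq D$. The guard flips no coins.

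Inside $R$, we can implement any pruned tree whose updates have addresses in $[1,n]$.

- A query is a lookup into a local variable, followed by a finite case distinction whose default is $\mathsf{abort}$.
- The tree $\mathsf{abort}$ is `free(0)`.
- At an update $(s',u)$ at $g$, all addresses in $O=\mathrm{dom}(g)\cup\{b_1,\dots,b_k\}$ are allocated, and $\mathrm{dom}(u)\subseteq O$. We write $u$, free $O\setminus\mathrm{dom}(u)$, and assign $s'$. The resulting heap is $u\star(h-g)$.

Let $R$ sample such a tree from a finitely supported rational distribution $\mu$ and execute it. For all states $(\tilde s,h)$ with $\mathrm{dom}(h)\subseteq[1,n]$, we obtain

$$\mathsf{wp}[\![\mathsf{guard}(R,c')]\!](X)(\tilde s,h)=\begin{cases}\min\bigl\{\sum_t\mu_t\,t(X,h),\ \mathsf{wp}[\![c']\!](X)(\tilde s,h)\bigr\}&\text{if }\tilde s=s,\ \mathrm{dom}(h)\subseteq D,\\[2pt]\mathsf{wp}[\![c']\!](X)(\tilde s,h)&\text{otherwise.}\end{cases}\tag{5}$$

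### A.5 Proof of Theorem 4.2 (Finite Specifications)

**Part 1.** We use the fact that the mean of an integrable random vector in $\mathbb R^d$ lies in the convex hull of its range. To see this, suppose it does not. Then some hyperplane through the mean has the hull on one side. The vector lies in that hyperplane almost surely, and induction on $d$ gives a contradiction.

Suppose that $c$ satisfies $\Gamma$ but violates $\varphi$. Choose $\rho$ with expected value below $q$. By (4),

$$\mathbb E[t_r(X_0,h_0)]<q,\qquad\mathbb E[t_r(X_j,h_j)]\ge p_j\ \text{ for all relevant }j.$$

Truncate each coordinate that has infinite mean, at a level high enough to keep its mean at least $p_j$. The fact above yields a distribution $\mu$ on finitely many trees with

$$\sum_t\mu_t\,t(X_0,h_0)<q,\qquad\sum_t\mu_t\,t(X_j,h_j)\ge p_j\ \text{ for all relevant }j.\tag{6}$$

Prune these trees, and let $\Omega$ be the finite set of their updates. For any weights and any invariant on $\Omega$, Lemma A.2(1) and (6) give $\sum_j\lambda_jp_j<q+I(h_\emptyset)$. Thus no $\Omega$-certificate exists.

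**Part 2.** First consider one underivable $\varphi$, and choose a finite $\Omega$ for which it has no $\Omega$-certificate. Let $t$ range over the pruned trees at $h_\emptyset$ with updates in $\Omega$, and let $j$ range over the relevant premises. Consider the finite linear program

$$\text{minimize }\sum_t\mu_t\,t(X_0,h_0)\quad\text{subject to}\quad\mu\ge0,\quad\sum_t\mu_t=1,\quad\sum_t\mu_t\,t(X_j,h_j)\ge p_j,$$

and its dual

$$\text{maximize }\sum_j\lambda_jp_j-b\quad\text{subject to}\quad\lambda\ge0,\quad\sum_j\lambda_j\,t(X_j,h_j)-t(X_0,h_0)\le b\ \text{ for all }t.$$

The dual is feasible, with $\lambda=0$ and $b=0$. By Lemma A.2(2), each feasible solution yields an invariant on $\Omega$ with $I^*(h_\emptyset)\le b$. Its objective must be below $q$, since otherwise we would have an $\Omega$-certificate.

The dual therefore attains an optimum below $q$. By linear programming duality, so does the primal. The primal constraints are rational, so there is a rational optimal vertex $\mu$. It satisfies (6).

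Carry out this construction for each $\varphi^i$, obtaining $\mu^i$. Choose $n$ above all addresses in the premises, the conclusions, and the updates used. Let $c_0$ satisfy $\Gamma$, and put

$$c_i=\mathsf{guard}(R_i,c_{i-1}),$$

where the $i$-th guard uses the stack and heap domain of $\varphi^i$, and $R_i$ implements $\mu^i$.

By (5), the preexpectation of $c_k$ at premise $j$ is a minimum. One of its terms is the preexpectation of $c_0$. The others are the sums $\sum_t\mu^i_t\,t(X_j,h_j)$ for those $i$ to which premise $j$ is relevant. All these terms are at least $p_j$, so $c_k$ satisfies $\Gamma$.

At the state of $\varphi^i$, the minimum includes the term for $\mu^i$, which is below the bound of $\varphi^i$. Hence $c_k$ violates every $\varphi^i$.

For real data, replace each $\mu^i$ by a sufficiently close rational distribution. The strict inequality in (6) persists, and the other inequalities lose at most $\varepsilon$.

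**Part 3.** A certificate is an $\Omega$-certificate for every $\Omega$.

Conversely, only finitely many footprints $g$ lie in $h_0$ or in a relevant $h_j$, and (I2) is trivial for the others. For each such $g$, condition (I2) depends on $\omega$ only through the vector $(X_j[g\triangleright\omega](h_j))_{j\ge0}$. This vector takes finitely many values. Let $\Omega$ contain an update realizing each value at each $g$. Every $\Omega$-certificate is then a certificate. ∎

### A.6 Proof of Theorem 5.2 (Arbitrary Specifications)

**Soundness.** Let $c$ satisfy $\Gamma$, and fix a scheduler $\rho$ for the target. Let $L_0(r)$ be one minus the value of the target run on tape $r$. For a premise with $s_j=s$, define $L_j(r)$ likewise, using the run under $\rho_{h_j}$. Then $\mathbb E[L_j]\le1-p_j$.

The target run determines a trace $t(r)$. It consists of the run's queries, followed by its update if it terminates and by $\mathsf{fail}$ otherwise. Call $r$ *$n$-tame* if $t(r)$ is an $n$-trace and one of the following holds:

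- **(i)** The run terminates or faults, and every address it allocates or accesses is at most $n$.
- **(ii)** $\mathsf T=\mathsf{wp}$, the run diverges, and every address it allocates before its last query is at most $n$. If there is no query, this condition on addresses is vacuous.

The sets of $n$-tame tapes increase with $n$. They eventually contain every tape with $L_0>0$, because there are at most $|D|$ queries and divergence has no loss under $\mathsf{wlp}$. On tame tapes, $L_0(r)=\ell_0(t(r))$.

Let $r$ be $n$-tame and let premise $j$ be $n$-relevant. We show that $L_j(r)\ge\ell_j(t(r))$.

All addresses in $\mathrm{dom}(h_j)\setminus D$ exceed $n$. By Lemma A.1, the run on $h_j$ thus follows the target run through its queries for as long as the answers agree.

- In case (L1), either the run on $h_j$ faults or $\ell_j=0$.
- If all answers agree and (i) holds, the run follows the target to its end. It performs the same update, or it faults.
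- If all answers agree and (ii) holds, then either $\mathrm{dom}(h_j)\subseteq D$ and the run also diverges, or $\ell_j=0$ by (L3).

This proves the inequality. Together with (3), it gives

$$\mathbb E\bigl[L_0\cdot[r\text{ is $n$-tame}]\bigr]\le b+\sum_j\lambda_j\mathbb E[L_j]\le1-q+\varepsilon.$$

Let $\varepsilon\to0$ and then $n\to\infty$. Monotone convergence yields $\mathbb E[L_0]\le1-q$. Since $\rho$ was arbitrary, $c$ satisfies $\varphi$.

**Completeness.** Let $c_0$ be error-free, and suppose that (3) has no solution for some $n$ and $\varepsilon$. Let $t$ range over the $n$-traces. For a finite set $J$ of $n$-relevant premises, consider the linear program

$$\text{maximize }\sum_t\mu_t\ell_0(t)\quad\text{subject to}\quad\mu\ge0,\quad\sum_t\mu_t\le1,\quad\sum_t\mu_t\ell_j(t)\le1-p_j\ \ (j\in J).$$

It is feasible and bounded. Its dual minimizes $b+\sum_j\lambda_j(1-p_j)$ subject to $b,\lambda\ge0$ and the first condition of (3). Its optimum therefore exceeds $1-q+\varepsilon$.

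The feasible vectors with objective at least $1-q+\varepsilon$ thus form a nonempty compact set for each $J$. These sets shrink as $J$ grows, so they have a common point $\mu$. Round the coordinates of $\mu$ down to rationals, keeping the objective above $1-q$. All constraints remain true because losses are nonnegative.

We construct the program $\mathsf{guard}(R,c_0)$. To *retreat* means to free all cells allocated so far and run $c_0$. The program $R$ selects trace $t$ with probability $\mu_t$, and retreats with the remaining probability.

For a selected trace, $R$ reads the listed addresses in order. It retreats at the first value that differs from $h_0$. If all values agree, it executes the ending as follows.

- An update is implemented as in Appendix A.4.
- For $\mathsf{wlp}$, the ending $\mathsf{fail}$ is `free(0)`.
- For $\mathsf{wp}$, the ending $\mathsf{fail}$ is the following program.

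```
i := n; z := n;
while (z = i) { i := i + 1; z := new(0) };
retreat
```

The retreat after this loop frees $b_1,\dots,b_k$, the cells $n+1,\dots,i-1$, and $z$. The scheduler can keep the loop running forever iff the initial heap has no address above $n$.

Every retreat restores the initial visible state. At a premise, it therefore has expected value $1$.

A premise that is not $n$-relevant cannot enter $R$, so it is satisfied. For an $n$-relevant premise, under any scheduler, executing $t$ has expected loss at most $\ell_j(t)$, by inspection of (L1)–(L3). The preexpectation is thus at least

$$1-\sum_t\mu_t\ell_j(t)\ge p_j.$$

On the target, let the scheduler enter $R$ and, for $\mathsf{wp}$, keep the loop running. The expected value is then at most $1-\sum_t\mu_t\ell_0(t)<q$. Hence the program satisfies $\Gamma$ and violates $\varphi$. ∎

### A.7 Proof of Proposition 5.3 (Dependence on Expressions)

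**Part 1.** Let $V=M=\{y\}$, fix a stack $s$, and let $\chi\colon\mathbb Z\to\{0,1\}$ be noncomputable on the positive integers. Let $\Gamma$ consist of

$$\langle\tfrac12,\,[y=\chi(n)],\,s,\,\{1\mapsto n\}\rangle\quad(n\ge1)\qquad\text{and}\qquad\langle\tfrac12,\,1,\,s,\,\{2\mapsto0\}\rangle.$$

Let $\varphi=\langle\frac12,1,s,\{1\mapsto0,\,2\mapsto1\}\rangle$. The program $\{y:=0\}\,[\frac12]\,\{y:=1\}$ satisfies $\Gamma$.

Let $c$ have computable expressions and satisfy $\Gamma$. Fix a scheduler for the target. Let $q_0$ be the probability that the target run terminates without a query, and $q_2$ the probability that its first query is to address $2$.

By Lemma A.1, the last premise gives $q_0+q_2\ge\frac12$. It therefore suffices to show that $q_2=0$.

Suppose that $q_2>0$. Then some finite path, of rational probability $\delta>0$, has its first query at address $2$. From $\{1\mapsto n\}$, use the scheduler that copies the allocations of this path and otherwise takes the lowest free block. This scheduler is computable uniformly in $n$.

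Under it, $c$ faults with probability at least $\delta$, and terminates with $y=\chi(n)$ with probability at least $\frac12$. It thus terminates with $y=1-\chi(n)$ with probability at most $\frac12-\delta$.

Enumerate terminating paths until one of the outputs $0,1$ has accumulated probability greater than $\frac12-\delta$. This procedure halts and returns $\chi(n)$, a contradiction. Hence $\Gamma\models\varphi$.

With a symbol for $\chi$, however, the following program satisfies $\Gamma$ and always faults on the target:

```
{ y := <1>; if (y = 0) { free(0) } else { y := chi(y) } }
  [1/2]
{ y := <2>; if (y = 0) { skip } else { free(0) } }
```

**Part 2.** By Post [11], there is an infinite set $S$ of positive integers with no infinite computably enumerable subset. Let $X$ indicate that the heap is a single cell $a\mapsto v$ with $v>a$ and $v\in S$. Consider the assertion $\langle1,X,s,h_\emptyset\rangle$.

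With a symbol $\mathsf{next}(a)$ for the least element of $S$ above $a$, it is satisfied by $z:=\texttt{new}(0);\ \langle z\rangle:=\mathsf{next}(z)$.

Suppose that a program with computable expressions satisfies it. Given $N$, use the scheduler that always takes the lowest free block above $N$. Some path of positive probability terminates, and every such path ends with an element of $S$ greater than $N$ stored in the heap. Searching for such a path for each $N$ enumerates an infinite subset of $S$, a contradiction. ∎
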